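\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}
\allowdisplaybreaks

\DeclareMathOperator{\FS}{\mathsf{FS}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\E}{\mathbb E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Diameters of Random Friends-and-Strangers Graphs]{Linear and Exponential Diameters in Random Friends-and-Strangers Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The friends-and-strangers graph $\FS(X,Y)$ records how $n$ people, with friendship graph $Y$, can be rearranged on the vertices of a graph $X$ by swapping adjacent friends. Alon, Defant, and Kravitz proved that for independent $X,Y\in\mathcal G(n,p)$ it becomes connected at $p=n^{-1/2+o(1)}$, and the threshold is now known to have order $\sqrt{\log n/n}$. We strengthen these results by showing that the largest diameter of a component collapses at $p_c=\sqrt{2\log n/n}$. With high probability, this diameter is $\exp(n^{1+o(1)})$ when $n^{-1+\varepsilon}\leq p\leq(1-\varepsilon)p_c$, whereas for $p\geq(1+\varepsilon)p_c$ the graph is connected and has diameter $\Theta(n)$. In the random graph process, the diameter is already linear at the step when the last isolated vertex disappears.
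\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}

Let $X$ and $Y$ be graphs with $n$ vertices each. We call the vertices of $X$ \emph{positions} and the vertices of $Y$ \emph{people}, and we call two people \emph{friends} if they are adjacent in $Y$. A \emph{configuration} is a bijection $\sigma:V(X)\to V(Y)$, and a \emph{swap} interchanges two friends who occupy adjacent positions. The \emph{friends-and-strangers graph} $\FS(X,Y)$ of Defant and Kravitz \cite{DK} has the configurations as its vertices and the swaps as its edges.

Suppose that $X$ and $Y$ are drawn independently from $\mathcal G(n,p)$. The main theorem of Alon, Defant, and Kravitz \cite{ADK} says that, with high probability, $\FS(X,Y)$ is disconnected for $p\leq(2^{-1/2}-\varepsilon)n^{-1/2}$ and connected for $p\geq\exp(2(\log n)^{2/3})n^{-1/2}$. Wang and Chen \cite{WC} extended this to unequal densities. Milojevi\'c \cite{Mil} showed that isolated vertices persist up to a small multiple of $\sqrt{\log n/n}$; see also the packing theorem of Bollob\'as, Janson, and Scott \cite{BJS}. Recently, Baldissera, Dias do Couto, Griffiths, and Moreira \cite{BDGM} and, concurrently, Krishnan \cite{Kri} proved connectedness above a large multiple of $\sqrt{\log n/n}$, together with the analogous result for unequal densities.

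Connectedness alone says little about how many swaps are needed. Indeed, Jeong \cite{Jeong} constructed graphs $X$ and $Y$ for which a component of $\FS(X,Y)$ has exponentially large diameter. The problem of estimating the largest diameter of a component for random $X$ and $Y$, in terms of $n$ and $p$, was posed in \cite[Section~7]{ADK}. Akella and Li \cite{AL} obtained polynomial bounds on distances when $p\geq10\sqrt{\log n/n}$.

\subsection{Main results}

Throughout the paper, we write
\[p_c=\sqrt{\frac{2\log n}{n}}.\]
Our first theorem sharpens both halves of the theorem of \cite{ADK} and replaces each conclusion by an estimate for the diameter.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every fixed $\varepsilon>0$. Let $X$ and $Y$ be independent random graphs in $\mathcal G(n,p)$. If
\[n^{-1+\varepsilon}\leq p\leq(1-\varepsilon)p_c,\]
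then with high probability $\FS(X,Y)$ is disconnected and has a component of diameter at least $\exp(n/\log^5n)$. If
\[p\geq(1+\varepsilon)p_c,\]
then with high probability $\FS(X,Y)$ is connected and has diameter at most $Cn$.
\end{theorem}

No component has diameter greater than $n!$, so in the first range the largest diameter is $\exp(n^{1+o(1)})$. The second bound is optimal up to the value of $C$, since even $\FS(K_n,K_n)$ has diameter $n-1$.

The linear bound needs no margin above the threshold. Let $(X_t)$ and $(Y_t)$ be independent random graph processes on $n$ vertices, so that $X_t$ and $Y_t$ have $t$ edges each. Let $t_{\mathrm{iso}}$ be the first time at which $\FS(X_t,Y_t)$ has no isolated vertex.

\begin{theorem}\label{thm:hitting}
There is an absolute constant $C$ such that, with high probability, $\FS(X_t,Y_t)$ is connected and has diameter at most $Cn$ for every $t\geq t_{\mathrm{iso}}$.
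\end{theorem}

Near $p_c$, a typical person can take part in only about $2\log n$ swaps, which might suggest a diameter of order $n\log n/\log\log n$. We avoid this cost by first assembling a very atypical arrangement of fewer than $np$ people, which we call an \emph{engine}. Once the engine is in place, any two other people can be exchanged by a bounded number of swaps. Below $p_c$, we instead build a counter out of two very sparse graphs and place everybody else so that they can never move.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects notation and standard tools. In Section~\ref{sec:isolated}, we find isolated vertices by the second moment method. Section~\ref{sec:linear} proves Theorem~\ref{thm:hitting} and the second half of Theorem~\ref{thm:main}, and Section~\ref{sec:long} proves the first half. Section~\ref{sec:future} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

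\subsection{Basic notation and terminology}
\begin{itemize}
\item Logarithms are natural, $n$ is sufficiently large, and $M=\binom n2$. We omit floors when they do not matter.
\item We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $N(S)=\bigcup_{v\in S}N(v)$. A subscript indicates the graph.
\item An edge of $X$ is \emph{available} in a configuration if its two occupants are friends.
\item A sequence of swaps \emph{avoids} a set of positions if none of its swaps uses one of them. It \emph{exchanges} two people if its net effect is to transpose them.
\item A person \emph{walks} along a path by swapping in turn with the occupants of its vertices.
\item When a single configuration $\sigma$ is under discussion, we relabel the people so that $\sigma=\Id$.
\end{itemize}

\subsection{Stars and Wilson's theorem}

We use the following special case of Wilson's theorem on sliding puzzles.

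\begin{theorem}[\cite{Wilson}]\label{thm:wilson}
Let $\Theta$ be a set of at least $8$ positions that induces a $2$-connected, non-bipartite graph other than a cycle. If one occupant of $\Theta$ is a friend of all the others, then the occupants of $\Theta$ can be rearranged arbitrarily by swaps inside $\Theta$.
\end{theorem}

\subsection{Probabilistic tools}

We use Chernoff's bound in the form $\Pr[B\leq x]\leq e^{-\E B}(e\E B/x)^x$ for a binomial variable $B$ and $0<x\leq\E B$. We also use Finner's inequality \cite{Finner}: if $f_1,\ldots,f_k$ are nonnegative functions of independent random variables, and each variable affects at most two of the functions, then
\begin{equation}\label{eq:finner}
\E\prod_if_i\leq\prod_i\left(\E f_i^2\right)^{1/2}.
\end{equation}

Let $\nu\leq n$, and suppose that $\nu p\geq n^{\Omega(1)}$ and $\nu p^2\leq3\log n$. We call a $\nu$-vertex graph \emph{typical} if
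\begin{enumerate}[(T1)]
\item every degree is $(1+o(1))\nu p$;
\item any two vertices have at most $20\log n$ common neighbors;
\item its adjacency matrix is within $O(\sqrt{\nu p})$, in operator norm, of the matrix with all entries $p$.
\end{enumerate}
A graph in $\mathcal G(\nu,p)$ is typical with probability $1-O(\nu^{-3})$, by Chernoff's bounds and \cite[Theorem~5.2]{LR}. When $p\binom\nu2$ is an integer, conditioning on this number of edges multiplies probabilities by $O(\nu)$, so the corresponding uniform random graph is also typical with high probability.

Applying (T3) to the indicator vector of a set $W$ gives
\begin{equation}\label{eq:mix}
\#\bigl\{v:\bigl||N(v)\cap W|-p|W|\bigr|\geq\theta\bigr\}=O\bigl(\nu p|W|/\theta^2\bigr).
\end{equation}
When $\nu=n$ and $p=(1+o(1))p_c$, this has the following consequences.
\begin{enumerate}[(T1)]\setcounter{enumi}{3}
\item If $|W|=\Omega(np)$, then all but $O(n/\log n)$ vertices have $\Omega(\log n)$ neighbors in $W$.
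\item Suppose that $|S|\geq n/2$, that $|W|=o(\log n)$, and that the distinct vertices $a,b$ each have at least $np/2$ neighbors in $S$. Then $a$ and $b$ are joined by a path of length $4$ with interior in $S\setminus W$.
\end{enumerate}
For (T5), choose the middle vertex by applying (T4) to $N(a)\cap S$ and $N(b)\cap S$.

\section{Isolated Vertices}\label{sec:isolated}

\subsection{Pairs of configurations}

In this subsection, $X$ and $Y$ are independent uniformly random graphs on $[n]$ with $m$ edges each, and $q=m/(M-m)$ satisfies $nq^2\leq3\log n$. For a permutation $\pi$ of $[n]$, let $c_j(\pi)$ be the number of $j$-edge graphs on $[n]$ that $\pi$ preserves, with $c_{-1}=0$. Let $a(\pi)$ and $b(\pi)$ be the numbers of fixed points and $2$-cycles of $\pi$. The expansion over orbits of pairs that we use below is familiar from the study of correlated random graphs; see \cite{WXY}.

\begin{lemma}\label{lem:pair}
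There are numbers $0\leq\theta_j\leq q^j$ such that, for all configurations $\sigma,\tau$ and for $\pi=\sigma^{-1}\tau$,
\[f(\pi):=\frac{\Pr[\sigma\text{ and }\tau\text{ are isolated}]}{\Pr[\sigma\text{ is isolated}]^2}=\sum_{j=0}^m\theta_j^2\bigl(c_j(\pi)-c_{j-1}(\pi)\bigr).\]
Moreover, uniformly in $\pi$,
\begin{equation}\label{eq:orbits}
\sum_jq^{2j}c_j(\pi)\leq(1+o(1))\,w(\pi),\qquad\text{where}\quad w(\pi)=\exp\left(\frac{q^2a(\pi)^2}2+\frac{b(\pi)}{\sqrt n}\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be the adjacency matrix of the Kneser graph whose vertices are the $m$-edge graphs on $[n]$, two being adjacent when they are edge-disjoint. Then $\sigma$ is isolated exactly when $K(\sigma X,Y)=1$. Summing over $X$ and $Y$ gives $f(\pi)=\operatorname{tr}(K^2P_\pi)/\binom{M-m}m^2$, where $P_\pi$ is the permutation matrix induced by $\pi$.

The matrix $K$ has eigenspaces $E_0,\ldots,E_m$ with eigenvalues $(-1)^j\binom{M-m-j}{m-j}$, and $E_0\oplus\cdots\oplus E_j$ is isomorphic to the permutation module on $j$-edge graphs \cite[Chapter~6]{GM}. Thus $P_\pi$ has trace $c_j(\pi)-c_{j-1}(\pi)$ on $E_j$. The formula follows with $\theta_j=\prod_{i<j}(m-i)/(M-m-i)$.

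The left side of \eqref{eq:orbits} equals $\prod_O(1+q^{2|O|})$, where $O$ ranges over the orbits of $\pi$ on unordered pairs. There are $\binom{a(\pi)}2+b(\pi)$ orbits of size $1$ and at most $(b(\pi)+1)n$ of size $2$. The remaining orbits contribute a factor of at most $\exp(Mq^6)=1+o(1)$.
\end{proof}

We call a random permutation \emph{spread} if, for every $k$, it takes any $k$ prescribed values at $k$ prescribed points with probability at most $2(\log^2n/n)^k$. A uniformly random permutation is spread.

\begin{lemma}\label{lem:spread}
Fix $\delta>0$. If $\pi$ is spread, then $\E\bigl[w(\pi)\,\mathbf 1\{q^2a(\pi)\leq2(1-\delta)\log n\}\bigr]\leq1+o(1)$.
\end{lemma}

\begin{proof}
The permutations with $a(\pi),b(\pi)\leq n^{0.1}$ contribute at most $1+o(1)$. By spreadness, those with $a(\pi)=i$ and $b(\pi)=j$ contribute at most $2\alpha_i\beta_j$, where
\[\alpha_i=\frac{(e^{q^2i/2}\log^2n)^i}{i!}\quad\text{and}\quad\beta_j=\frac{(2\log^4n)^j}{j!}.\]
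We have $e^{q^2i/2}\leq2$ for $i\leq n/\log^2n$, and $e^{q^2i/2}\leq n^{1-\delta}$ for all $i$ under consideration. Hence $\alpha_i\leq2^{-i}$ for $i>n^{0.1}$, and likewise $\beta_j\leq2^{-j}$ for $j>n^{0.1}$. Also, $\sum\alpha_i$ and $\sum\beta_j$ are both $\exp(O(\log^4n))$. The terms with $\max\{i,j\}>n^{0.1}$ therefore sum to $o(1)$.
\end{proof}

\subsection{Isolated vertices with high probability}

The expected number of isolated vertices of $\FS(X_t,Y_t)$ is $\mu(t)=n!\binom{M-t}t/\binom Mt$. For $t=o(M)$, we have
\[\frac{\mu(t+1)}{\mu(t)}=\frac{(M-2t)(M-2t-1)}{(M-t)^2}=1-o(1)\quad\text{and}\quad\log\mu(t)=\log n!-(1+o(1))\frac{t^2}M.\]
Let $t_0$ be the last time at which $\mu(t)\geq\log n$. Then $\mu(t_0)=(1+o(1))\log n$ and $t_0=(1+o(1))p_cM$.

\begin{proposition}\label{prop:t0}
With high probability, $t_{\mathrm{iso}}>t_0$.
\end{proposition}

\begin{proof}
Take $m=t_0$, so that $nq^2=(2+o(1))\log n$. Let $Z$ count the isolated vertices at time $m$, and let $\pi$ be a uniformly random permutation. Then
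\[\frac{\E Z^2}{(\E Z)^2}=\E f(\pi)\leq\sum_{j=0}^m\theta_j^2\,\E c_j(\pi),\]
and by Chebyshev's inequality it suffices to show that the right side is at most $1+o(1)$. Let $J=0.6n\log n$.

By Burnside's lemma, $\E c_j(\pi)$ is the number of unlabeled graphs with $n$ vertices and $j$ edges. Wright \cite{Wright} proved that this number is $(1+o(1))\binom Mj/n!$ whenever $\min\{j,M-j\}/n-\frac12\log n\to\infty$. For $J\leq j\leq m$, it is therefore $(1+o(1))(c_j(\Id)-c_{j-1}(\Id))/n!$. These terms sum to at most $(1+o(1))f(\Id)/n!=(1+o(1))/\mu(m)=o(1)$.

Now consider the terms with $j<J$. By \eqref{eq:orbits} and Lemma~\ref{lem:spread}, the permutations with $a(\pi)\leq0.95n$ contribute at most $1+o(1)$. The other permutations have total probability at most $n^{-(0.95-o(1))n}$, and each of them satisfies
\[\sum_{j<J}q^{2j}c_j(\pi)\leq\sum_{j<J}\frac{(Mq^2)^j}{j!}\leq\left(\frac{eMq^2}J\right)^J\leq n^{0.91n}.\qedhere\]
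\end{proof}

Further below the threshold, we can also restrict who stands where.

\begin{proposition}\label{prop:list}
Fix $\varepsilon>0$, and let $\mathcal A$ be a bipartite graph between positions and people with minimum degree at least $0.9n$. Let $X,Y\in\mathcal G(n,p)$ be independent, where $p\leq(1-\varepsilon)p_c$. With high probability, uniformly in $\mathcal A$, some perfect matching of $\mathcal A$ is an isolated vertex of $\FS(X,Y)$.
\end{proposition}

\begin{proof}
Retain each edge of $\mathcal A$ independently with probability $\log^2n/n$. Two sets on opposite sides with sizes $i$ and $n+1-i\geq i$ span at least $0.4in$ edges of $\mathcal A$, and there are at most $2n^{2i}$ such pairs of sets. By a union bound and Hall's theorem, the retained edges contain a perfect matching with high probability. Condition on this event and choose such a matching. Its distribution $\rho$ is spread.

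By monotonicity, we may replace $X$ and $Y$ by uniformly random graphs with $m=(1-\varepsilon/2)p_cM$ edges. Let $Z$ be the $\rho$-measure of the set of isolated vertices. If $\sigma$ and $\tau$ are independent samples from $\rho$, then $\sigma^{-1}\tau$ is spread. Lemmas~\ref{lem:pair} and~\ref{lem:spread} give $\E Z^2/(\E Z)^2=\E f(\sigma^{-1}\tau)\leq1+o(1)$, so $Z>0$ with high probability.
\end{proof}

\section{Connectedness and Linear Diameter}\label{sec:linear}

In this section, we put $m=t_0$, $p=m/M$, $X=X_m$, and $Y=Y_m$, so that $np^2=(2+o(1))\log n$. We fix a typical outcome of $X$. We also set
\[\Delta=10^6,\qquad\Delta'=10^3,\qquad r=\frac{\log n}{\log\log n}.\]
An \emph{arc system} for a configuration $\sigma$ is a set of available edges, each given one direction, in which all out-degrees are at most $\Delta$ and all in-degrees are at most $\Delta'$. Let $k(\sigma)$ be the largest size of an arc system. A transposition changes $k(\sigma)$ by at most $2(\Delta+\Delta')$. The proof has three steps.

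\begin{proposition}\label{prop:grow}
With high probability, no two isolated vertices of $\FS(X,Y)$ differ by a transposition, and every $\sigma$ with $1\leq k(\sigma)\leq8n$ has a neighbor $\tau$ with $k(\tau)>k(\sigma)$.
\end{proposition}

\begin{proposition}\label{prop:exchange}
With high probability, in every configuration $\sigma$ with $k(\sigma)\geq7n$, any two people can be exchanged by $O(r)$ swaps.
\end{proposition}

\begin{proposition}\label{prop:engine}
With high probability, there are a set $Z$ of at most $np$ positions and an injection $\iota:Z\to V(Y)$ with the following property. In every configuration extending $\iota$, the occupants of any two positions outside $Z$ can be exchanged by $O(1)$ swaps.
\end{proposition}

We first deduce our upper bounds from these propositions.

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
Let $t\geq t_{\mathrm{iso}}$. By Proposition~\ref{prop:t0}, we may assume that $\FS(X_t,Y_t)$ contains $\FS(X,Y)$. Start at any configuration. If it is isolated in $\FS(X,Y)$, move to one of its neighbors in $\FS(X_t,Y_t)$; by Proposition~\ref{prop:grow}, this neighbor is not isolated in $\FS(X,Y)$. At most $8n$ further swaps lead to a configuration with $k>8n$.

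We can now reach a configuration extending $\iota$ by at most $np$ transpositions. These keep $k$ above $7n$, so by Proposition~\ref{prop:exchange} they cost $O(npr)=o(n)$ swaps in total. Finally, any two configurations extending $\iota$ differ by fewer than $n$ transpositions outside $Z$, and Proposition~\ref{prop:engine} puts them at distance $O(n)$.
\end{proof}

For $t=(1+\varepsilon/2)p_cM$, we have $\mu(t)\to0$, so $t_{\mathrm{iso}}\leq t$ with high probability. When $p\geq(1+\varepsilon)p_c$, two independent graphs in $\mathcal G(n,p)$ can be coupled to contain $X_t$ and $Y_t$ with high probability. This gives the second half of Theorem~\ref{thm:main}.

\subsection{Creating available edges}

\begin{proof}[Proof of Proposition~\ref{prop:grow}]
Let $q=m/(M-m)$, and write $\Pr_q$ for probabilities when $Y$ is drawn from $\mathcal G(n,q)$. The uniform model is obtained by conditioning on the event $\mathcal M$ that $Y$ has $m$ edges. Since $q(M-m)=m$, we have
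\[\Pr\nolimits_q[\Id\text{ is isolated and }\mathcal M]=\Theta(m^{-1/2})(1-q)^m.\]
If an event $\mathcal E$ depends on at most $M/2$ pairs, then exposing the other pairs last gives $\Pr_q[\mathcal E\cap\mathcal M]=O(m^{-1/2})\Pr_q[\mathcal E]$. Dividing these two estimates and using $\mu(m)=O(\log n)$, we obtain
\begin{equation}\label{eq:transfer}
n!\,\Pr[\mathcal E]\leq O(\log n)\,(1-q)^{-m}\Pr\nolimits_q[\mathcal E].
\end{equation}
For an arbitrary event, the same bound holds with an additional factor of $n$.

Suppose that $\Id$ and the transposition $(a\,\,b)$ are both isolated. Then $Y$ misses $E(X)$, the pairs $az$ with $z\in N_X(b)\setminus N_X[a]$, and the pairs $bz$ with $z\in N_X(a)\setminus N_X[b]$. This has $\Pr_q$-probability $(1-q)^mn^{-4+o(1)}$. Summing \eqref{eq:transfer} over $a$ and $b$ proves the first statement.

For the second, we estimate the probability that $\Id$ is a counterexample with a given maximum arc system $F$ of size $k\leq8n$. Call a position \emph{full} if it has out-degree $\Delta$ or in-degree $\Delta'$ in $F$. There are at most $k/900$ full positions. By maximality, every available edge belongs to $F$ or meets a full position. Under $\Pr_q$, the probability that this holds and that $F$ is available is at most
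\begin{equation}\label{eq:overlay}
q^k(1-q)^{m-k-2npk/900}\leq q^k(1-q)^mn^{0.005k}.
\end{equation}

Let $W$ be the set of endpoints of arcs of $F$ if $k\leq n/1000$, and let it be the set of full positions otherwise. In both cases $W$ contains the full positions, and $|W|\leq\min\{2k,0.009n\}$. Call an arc $(a,b)$ of $F$ \emph{promising} if $b$ has out-degree at most $\Delta/2$ and each of $a,b$ has at most $0.02np$ neighbors in $W$. The first condition excludes at most $2k\Delta'/\Delta$ arcs, and by \eqref{eq:mix} the second excludes $O(k/np)$. So at least $0.99k$ arcs are promising.

For a promising arc with endpoints $a$ and $b$, taken in either order, let $S_{ab}$ consist of the vertices of $N_X(b)\setminus(W\cup N_X[a])$ that are not adjacent in $X$ to any other $F$-neighbor of $a$. By (T1) and (T2), we have $|S_{ab}|\geq0.97np$.

Suppose that person $a$ has $\Delta$ friends in $S_{ab}$ and person $b$ has $\Delta$ friends in $S_{ba}$. Swap $a$ and $b$, and discard the at most $3\Delta/2+2\Delta'$ arcs that meet these two positions. We can then add $\Delta$ arcs from position $b$ into $S_{ab}$ and $\Delta$ arcs from position $a$ into $S_{ba}$, because these two sets are disjoint and contain no full position. The result is a larger arc system.

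In a counterexample, this supposition must therefore fail for every promising arc. Each failure has $\Pr_q$-probability at most $n^{-1.93}$. It depends only on pairs outside $E(X)$, so the failures are independent of the event in \eqref{eq:overlay}. For a fixed $a$, the sets $S_{ab}$ are disjoint.

\smallskip
\noindent{\bf Case 1:} Suppose that $k\leq n/1000$. No set $S_{ab}$ contains an endpoint of an arc, so the failures are independent of one another. All our events depend only on $E(X)$ and the pairs meeting $W$. There are at most $(2m)^k$ choices of $F$, and $2mq=n^{1+o(1)}$. By \eqref{eq:transfer}, the expected number of counterexamples with this value of $k$ is at most
\[O(\log n)\,n^{(1.01-0.99\cdot1.93)k}=O(\log n)\,n^{-0.9k}.\]

\noindent{\bf Case 2:} Suppose that $k>n/1000$. Each pair affects at most two failures, so by \eqref{eq:finner} they all occur with probability at most $n^{-0.95k}$. There are at most $\binom{2m}k$ choices of $F$, and now $\binom{2m}kq^k=n^{o(k)}$. The expected number of counterexamples is again at most $n^{-0.9k}$.

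\smallskip
Summing over $k\geq1$ completes the proof.
\end{proof}

\subsection{Exchanging two people}

Expansion in the set of positions occupied by the friends of one person is also a key tool in \cite{BDGM}. The reduction from exchanging two people to moving one person while protecting others appears in \cite{Kri}. We need versions of these ideas that apply at time $t_0$.

Given a configuration $\sigma$ and a person $h$, let $S_h=\sigma^{-1}(N_Y(h))$. Put $\lambda=0.01\log n$ and $s=\lfloor np/(1000\log n)\rfloor$. Call a set $Z$ of positions \emph{poor for $h$} if
\[|Z|\leq2s\quad\text{and}\quad|N_X(Z)\cap S_h|\leq2\lambda|Z|.\]
Let $Z_h$ be a largest poor set, which may be empty. We say that $h$ is \emph{sound} if $|Z_h|<\Delta$ and any two disjoint subsets of $S_h$ of size $\lceil\lambda s\rceil$ are joined by an edge of $X$. Let $z(h)=|Z_h|$ if $h$ is sound, and let $z(h)=\Delta$ otherwise.

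\begin{lemma}\label{lem:sound}
With high probability, $\sum_hz(h)\leq6n$ for every configuration $\sigma$.
\end{lemma}

\begin{proof}
Take $\sigma=\Id$, and first let $Y\in\mathcal G(n,p)$. If $|Z|\leq2s$, then $|N_X(Z)\setminus\{h\}|\geq0.9np|Z|$ by (T1) and (T2). Chernoff's bound shows that $Z$ is poor with probability at most $n^{-1.6|Z|}$. Thus $\Pr[|Z_h|=j]\leq n^{-0.6j}$.

Let $i=\lceil\lambda s\rceil=\Theta(np)$. By (T4), the expected number of pairs of disjoint $i$-subsets of $S_h$ with no edge between them is at most
\[\binom ni\binom{O(n/\log n)}ip^{2i}=O(1/\log n)^i.\]
It follows that $\E\,n^{0.4z(h)}=1+o(1)$. Each pair of people affects at most two of the variables $z(h)$, so \eqref{eq:finner} and Markov's inequality give $\Pr[\sum_hz(h)>6n]\leq2^nn^{-1.2n}$. This bound survives both conditioning on the number of edges and a union bound over $\sigma$.
\end{proof}

Suppose that $h$ is sound and that $W$ is a set of $o(\log n)$ positions. Put $S=S_h\setminus(Z_h\cup W)$. If $Z$ is nonempty, is disjoint from $Z_h$, and has size at most $s$, then $Z\cup Z_h$ is not poor, so $|N_X(Z)\cap S|\geq\lambda|Z|$. Hence any position outside $Z_h$ reaches at least $\lambda s$ vertices of $S$ within $O(r)$ steps through $S$. Two such sets of vertices intersect or are joined by an edge. Therefore:
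\begin{equation}\label{eq:travel}
\begin{gathered}
\text{for all }x,b\notin Z_h,\text{ there is a path of length }O(r)\text{ from }x\text{ to a neighbor of }b\\
\text{whose vertices other than }x\text{ lie in }S_h\setminus W.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:exchange}]
Assume that $Y$ is typical and that the conclusion of Lemma~\ref{lem:sound} holds. Take $\sigma=\Id$, and fix an arc system of size at least $7n$. At most $\sum_hz(h)\leq6n$ of its arcs $(h,x)$ have $h$ unsound or $x\in Z_h$. So there is a set $H$ of at least $n/\Delta$ sound people $h$, each with an arc $(h,x_h)$ such that $x_h\notin Z_h$.

A \emph{perturbation} is a pair $(\tau,W)$, where $W$ is a set of $O(r)$ positions and $\tau$ is a configuration that agrees with $\Id$ outside $W$. After $O(r)$ swaps, we get a new perturbation by adding the positions used to $W$. We will do this only a bounded number of times, so all implied constants are absolute. Note that $r=o(\log n)$.

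Say that a set $G$ of people \emph{serves} a position $b$ if the following holds for every perturbation $(\tau,W)$ with $b\in W$. Starting from $\tau$, each member of $G$, with $O(r)$ exceptions, can be brought to a neighbor of $b$ outside $W$ by $O(r)$ swaps that avoid $W$.

\smallskip
\noindent{\bf Claim 1:} Suppose that $G$ serves $b$ and $|G|=\Omega(n)$. Let $(\tau,W)$ be a perturbation with $b\in W$, and suppose that $\tau(b)$ and a person $u$ each have $\Omega(np)$ friends in $G$. Then a friend of $u$ can be placed on $b$ by $O(r)$ swaps that avoid $W\setminus\{b\}$.

\smallskip
Let $A_1$ and $A_3$ be the sets of friends in $G$ of $\tau(b)$ and of $u$, respectively. Let $A_2$ consist of the members of $G$ with $\Omega(\log n)$ friends in each of $A_1$ and $A_3$. By (T4), we have $|A_2|=\Omega(n)$. Counting edges shows that $\Omega(np)$ members of $A_1$ have $\Omega(np)$ friends in $A_2$.

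Bring one of these, $v_1$, next to $b$ and swap it onto $b$. Do the same with a friend $v_2\in A_2$ of $v_1$, and then with a friend $v_3\in A_3$ of $v_2$. Each time there are $\Omega(\log n)$ candidates and only $O(r)$ exceptions. This proves Claim~1.

\smallskip
\noindent{\bf Claim 2:} Let $P$ be a set of people and $Q$ a set of positions, each of size $n-o(n)$. Suppose that every $b\in Q$ is served by a set of size $\Omega(n)$ in which every member of $P$ has $\Omega(np)$ friends. Let $Q^+$ be the set of positions with at least $np/2$ neighbors in $P\cap Q$. Then the set of people $P\cap Q\cap Q^+$ serves every position in $Q^+$.

\smallskip
Take $b\in Q^+$, a perturbation $(\tau,W)$ with $b\in W$, and $v\in(P\cap Q\cap Q^+)\setminus W$. By (T5), there is a path $v,z_1,z_2,z_3,b$ in $X$ with interior in $(P\cap Q)\setminus W$. Add its vertices to $W$. For $i=1,2,3$, use Claim~1 to place a friend of $v$ on $z_i$, and then swap $v$ with that friend. This proves Claim~2.

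\smallskip
Let $Q_1$ be the set of positions that lie in $Z_h$ for at most $n^{0.1}$ people $h\in H$. Let $P_1$ be the set of people with at least $p|H|/2$ friends in $H$. By Lemma~\ref{lem:sound} and \eqref{eq:mix}, each of these sets has size $n-O(n^{0.9})$. A position $b\in Q_1$ is served by $\{h\in H:b\notin Z_h\}$. Indeed, if $h,x_h\notin W$, then $h$ can step to $x_h$ and walk along a path given by \eqref{eq:travel}. Only $O(\Delta'|W|)$ members of $H$ fail this condition. So Claim~2 applies to $P_1$ and $Q_1$.

Let $Q_2=Q_1^+$, and let $P_2$ be the set of people with at least $np/2$ friends in $P_1\cap Q_1\cap Q_1^+$. By \eqref{eq:mix}, both sets have size $n-O(n^{0.9}/np)=n-o(np)$. A second application of Claim~2 shows that $P_2\cap Q_2$ serves every position, and every person has at least $np/2$ friends in this set.

Thus Claim~1 now applies to all $b$ and $u$. Consequently, from any perturbation we can move any person along any path of length $4$ by $O(r)$ swaps, while avoiding any $O(1)$ prescribed positions off that path.

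Consider people $u$ and $v$ who have a common friend $w$ and who occupy positions $a$ and $b$ in some perturbation. By (T5), we can join $a$ to $b$ by internally disjoint paths of lengths $4$, $4$, and $5$. Fill their ten interior positions, one at a time, with $w$ and nine friends of $w$ other than $u$ and $v$. Each person is moved along a path of length $4$ given by (T5), avoiding $a$, $b$, and the positions already filled. Now exchange $u$ and $v$ by Theorem~\ref{thm:wilson}, and undo the filling. The undoing is legal because the filling avoided $a$ and $b$.

For arbitrary $u$ and $v$, (T5) gives a path $u,w,u',w',v$ in $Y$. We then use the identity $(u\,\,v)=(u\,\,u')(u'\,\,v)(u\,\,u')$.
\end{proof}

\subsection{The engine}

\begin{proof}[Proof of Proposition~\ref{prop:engine}]
Let $\ell=\lfloor0.45np\rfloor$. We claim that, with high probability, the following objects exist.
\begin{itemize}
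\item A set $Z=\{a,a',z,b_1,c_1,\ldots,b_\ell,c_\ell\}$ of $2\ell+3$ positions such that $X$ contains the path $a,z,a'$ and all the paths $a,b_i,c_i,a'$. Moreover, every position outside $Z$ has at least $10$ neighbors among the $b_i$ and $c_i$.
\item A person $u$ and a set $P$ of $2\ell+2$ friends of $u$ such that every person outside $P\cup\{u\}$ has at least $6$ friends in $P$.
\end{itemize}
These properties are increasing, so it suffices to check them for binomial random graphs of density $(1+o(1))p_c$.

Fix $a$ and $a'$, and expose their neighborhoods. With high probability, we can choose a common neighbor $z$ together with $\ell$-sets inside $N(a)\setminus N[a']$ and $N(a')\setminus N[a]$. Since $\ell p=(1.8+o(1))\log\ell$, these two sets are joined by a perfect matching with high probability \cite[Chapter~4]{JLR}. A position outside $Z$ has fewer than $10$ neighbors in them with probability $n^{-1.8+o(1)}$, so a union bound gives the first item. The second follows in the same way by exposing the neighborhood of a fixed $u$.

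Let $\iota$ be a bijection from $Z$ to $P\cup\{u\}$ with $\iota(a)=u$. We call the pairs $\{b_i,c_i\}$ \emph{rungs}. Take a configuration extending $\iota$ in which $v$ and $w$ occupy the positions $x,y\notin Z$, respectively. Choose five distinct rungs, two adjacent to $x$ and three adjacent to $y$. Let $R$ be one of the latter three, and let $y'\in R$ be a neighbor of $y$. Mark six friends of $v$ and six friends of $w$ in $P$.

Let $\Theta$ consist of $a,a',z$ and seventeen rungs, including the five chosen rungs and all rungs that hold marked people. Each of the sets
\[\Theta,\qquad\Theta_y=(\Theta\setminus R)\cup\{y\},\qquad\Theta_x=(\Theta\setminus R)\cup\{x\}\]
induces a $2$-connected graph that contains a $5$-cycle and is not a cycle. We apply Theorem~\ref{thm:wilson} four times, always with $u$ as the common friend.
\begin{enumerate}[(1)]
\item Rearrange $\Theta$ so that $y'$ holds a marked friend of $w$ and the other vertex of $R$ holds an unmarked member of $P$. Swap $w$ onto $y'$. Now $u$ and all the marked people are in $\Theta_y$.
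\item There is a path of length at most $6$ from $x$ to $y$ through $\Theta\setminus R$. Rearrange $\Theta_y$ so that its vertices after $x$ hold friends of $v$, and let $v$ walk to $y$.
\item There is a path of length at most $5$ from $y'$ to $x$ through $\Theta\setminus R$. Rearrange $\Theta_x$ so that its vertices after $y'$ hold friends of $w$, and let $w$ walk to $x$.
\item The original occupants of $\Theta$ are now back in $\Theta$. Return them to their original positions.
\end{enumerate}
This exchanges $v$ and $w$. Since $|\Theta|=37$, the number of swaps is bounded by an absolute constant.
\end{proof}

\section{Components with Exponential Diameter}\label{sec:long}

We now prove the first half of Theorem~\ref{thm:main}. Fix $\varepsilon>0$, and let $L=\lceil20/\varepsilon\rceil$. We construct graphs $X_*$ and $Y_*$ with $\ell$ levels, in which a traversal of each level forces two traversals of the level before it. Jeong's construction \cite{Jeong} also consists of layers that drive one another, and our wires act like the edges in the constraint logic of Hearn and Demaine \cite{HD}. The additional requirement here is that both graphs be sparse enough to appear in $\mathcal G(n,n^{-1+\varepsilon})$.

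\subsection{A sparse counter}

Level $i$ has its own \emph{board} $B_i$, built from four vertices $e_0,e_1,e_2,e_3$ as follows.
\begin{itemize}
\item For $j=1,2,3$, join $e_{j-1}$ to $e_j$ by three internally disjoint paths of lengths $2L$, $2L$, and $2L+1$. These paths form the $j$th \emph{chamber}. On each of them, the vertex at distance $L$ from $e_{j-1}$ is a \emph{gate}.
\item Attach a path of length $7L$ at $e_0$ and a path of length $4L$ at $e_3$. These are the \emph{left tail} and the \emph{right tail}. Their interior vertices at distances $L,2L,\ldots$ from the point of attachment are \emph{latches}, so there are six left latches and three right latches.
\end{itemize}
Place a person $h_i$ at the free end of the left tail, and fill the rest of $B_i$ with new friends of $h_i$. For a latch $x$, let $x^+$ be the next vertex toward the free end of its tail. The \emph{key} of a gate or left latch is its current occupant. The key of a right latch $x$ is the current occupant of $x^+$.

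For $2\leq i\leq\ell$, match the six left latches of $B_{i-1}$ with the gates in the first and third chambers of $B_i$. Match the three right latches of $B_{i-1}$ with the gates in the second chamber of $B_i$. Join each matched latch $x_0$ and gate $x_L$ by a \emph{wire}, defined as follows.
\begin{itemize}
\item In $X_*$, add a path $x_0,x_1,\ldots,x_L$ with new interior vertices, and attach a new leaf $y_j$ to $x_j$ for $1\leq j<L$.
\item In $Y_*$, add a path $v_1,\ldots,v_L$ with new interior vertices, where $v_1$ is the key of $x_0$ and $v_L$ is the key of $x_L$. Attach a new leaf $u_j$ to $v_j$ for $1\leq j\leq L$.
\end{itemize}
Each wire adds $2L-2$ positions and $2L-2$ people. It is \emph{open at the latch} if $u_j$ is on $x_j$ for $1\leq j\leq L$ and $v_{j+1}$ is on $y_j$ for $1\leq j<L$. If, in addition, $v_1$ is on $x_0$, then we can perform the swaps
\begin{equation}\label{eq:wire}
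v_1u_1,\ v_1v_2,\ v_2u_2,\ v_2v_3,\ \ldots,\ v_{L-1}v_L,\ v_Lu_L.
\end{equation}
Afterward, $u_j$ is on $x_{j-1}$ for $1\leq j\leq L$, and $v_j$ is on $y_j$ for $1\leq j<L$. We then say that the wire is \emph{open at the gate}, wherever on $B_i$ the key $v_L$ may be. Let $\sigma_*$ be the configuration obtained from the placement above by making every wire open at its latch.

\begin{lemma}\label{lem:counter}
The component of $\sigma_*$ in $\FS(X_*,Y_*)$ has diameter at least $2^{\ell-1}$.
\end{lemma}

\begin{proof}
We first describe the possible moves. In each state along \eqref{eq:wire}, there is a $j$ such that $v_j$ is on $x_{j-1}$, on $x_j$, or on a board. For $i<j$, the people $v_i,u_i$ are on $y_i,x_{i-1}$, and for $i>j$ they are on $y_{i-1},x_i$. So the only possible swaps between two people of a wire are the next and the previous step of \eqref{eq:wire}.

Unless the wire is open at the latch, the latch is occupied by $u_1$, who is not a friend of $h_{i-1}$. Unless it is open at the gate, the gate is occupied by $u_L$, who is not a friend of $h_i$. In these situations we call the latch or gate \emph{blocked}. A key is off its board only while its latch or gate is blocked. By induction, throughout the component each $h_i$ stays on $B_i$, and at least one end of every wire is blocked.

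Let $x$ be a latch of $B_i$. We claim that if $h_i$ is on $x^+$ or farther along that tail, then the key of $x$ is on $x$ or in its wire, and that otherwise the key is on $x^+$. This holds in $\sigma_*$. It is preserved by every move, since $h_i$ can cross the edge $xx^+$ only by swapping with this key. In particular, a latch can be blocked only while $h_i$ is in the tail containing it.

Suppose that $h_i$ travels from one of its tails to the other, where $i\geq2$. It must stand on a gate in each of the three chambers, in order or in reverse order. At these three moments the matched latches are blocked, so $h_{i-1}$ is in its left, right, and left tail, respectively. Hence $h_{i-1}$ travels between its tails at least twice in the meantime. By induction, at least $2^{\ell-1}$ swaps are needed to take $h_\ell$ from $\sigma_*$ to its right tail.

It remains to see that this can be done. We prove the following by induction on $i$. Suppose that $h_1,\ldots,h_i$ are at free ends of tails and that all wires leaving $B_1,\ldots,B_i$ are open at their latches. Then we can move $h_i$ to its other free end and restore these conditions, without touching any later board or any wire leaving $B_i$.

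The person $h_i$ can walk freely along its tails. To cross a chamber, first use the induction hypothesis to put $h_{i-1}$ at the free end of the appropriate tail. The keys of the latches in that tail are then on their latches, so we can run \eqref{eq:wire} in the three wires leading to the chamber. (For $i=1$, there are no such wires and nothing needs to be done.) The chamber now holds only $h_i$ and friends of $h_i$. By Theorem~\ref{thm:wilson}, we can exchange $h_i$ with the occupant of the far end of the chamber. The three keys are again on their gates, so we can run the wires backward.
\end{proof}

We group the construction into \emph{stages}. The positions of stage $i$ are those of $B_i$ and the new positions of the wires entering $B_i$. The people of stage $i$ are $h_i$, all the people $v_j,u_j$ of these wires, and the friends of $h_i$ that belong to no wire. Each stage has bounded size.

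In the component of $\sigma_*$, a position of stage $i$ is always occupied by a person of stage $i$ or $i+1$. We call these people its \emph{possible occupants}.

In both $X_*$ and $Y_*$, stage $i$ can be built in three steps. First add some isolated vertices, called \emph{roots}. Then add paths of length $L$ or $L+1$, with new interior vertices, between distinct roots of stages $i-1$ and $i$. Finally, attach leaves to vertices of stage $i$. The roots in $X_*$ are the $e_j$, the gates, the latches, and the free ends. The only root of stage $i$ in $Y_*$ is $h_i$.

\subsection{Embedding the counter}

In this subsection, $G$ is a typical graph on $\nu$ vertices with $\nu p\geq n^{\varepsilon/2}$.

\begin{lemma}\label{lem:path}
Let $c,c'$ be distinct vertices and let $A\subseteq V(G)\setminus\{c,c'\}$. Suppose that every vertex of $A\cup\{c,c'\}$ has at least $\nu p/3$ neighbors in $A$. For $k\in\{L,L+1\}$, there is a path of length $k$ from $c$ to $c'$ with interior in $A$ that has no chord, except possibly $cc'$.
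\end{lemma}

\begin{proof}
By (T1) and (T3), all but one of the eigenvalues of the simple random walk on $G$ are $O(n^{-\varepsilon/4})$ in absolute value. Hence, for fixed $j\geq L/3$, any two vertices are joined by at most $2(\nu p)^j/\nu$ walks of length $j$.

Write $k=j+j'+1$ with $j,j'\geq L/3$. There are at least $(\nu p/3)^j$ walks of length $j$ from $c$ into $A$. So $\Omega(\nu)$ vertices of $A$ are each the end of $\Omega((\nu p)^j/\nu)$ of them. The same holds for $c'$ and $j'$, and (T3) gives $\Omega(\nu^2p)$ edges between the two sets of ends. This yields $\Omega((\nu p)^k/\nu)$ walks $w_0,\ldots,w_k$ from $c$ to $c'$ with interior in $A$.

Fix $i<j$ with $(i,j)\neq(0,k)$. We count the walks from $c$ to $c'$ with $w_i=w_j$, and, if $j\geq i+2$, the paths with a chord $w_iw_j$. One of the intervals $[0,i]$, $[i,j]$, $[j,k]$ has length at least $L/3$. Choose the vertices of the walk working inward from its two ends, leaving the interior of this interval until last. The later of $w_i$ and $w_j$ to be chosen has at most $20\log n$ possible values, by (T2). So there are only $O((\nu p)^{k-1}\log n/\nu)$ such walks.
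\end{proof}

\begin{lemma}\label{lem:embed}
Let $H$ be $X_*$ or $Y_*$, with $\ell=o(\nu)$. Let $\Gamma$ be a graph on $V(H)$ that is edge-disjoint from $H$ and has maximum degree $o(\nu p/\log n)$. There is an injection $V(H)\to V(G)$ that takes edges of $H$ to edges and edges of $\Gamma$ to non-edges.
\end{lemma}

\begin{proof}
We embed the stages in order. Let $U_i$ be the image of the first $i$ stages, with $U_i=\emptyset$ for $i\leq0$. Obtain $\overline U_i$ from $U_i$ by repeatedly adding any vertex with more than $\nu p/2$ neighbors in the current set. We have $|\overline U_i|\leq2|U_i|=o(\nu)$, since otherwise the set reached after $|U_i|$ additions would violate \eqref{eq:mix}. Also, $\overline U_{i-1}\subseteq\overline U_i$. We will place the roots of stage $i$ outside $\overline U_{i-1}$ and its other vertices outside $\overline U_{i-2}$.

Suppose that we are adding a root, a path, or a leaf in stage $i$. Let $\overline U$ be $\overline U_{i-1}$ for a root and $\overline U_{i-2}$ otherwise. Let $F$ be the set of images of the already embedded $\Gamma$-neighbors of the new vertices, omitting the two ends in the case of a path. Let $A$ be the set of unused vertices outside $\overline U$ that have no neighbor in $F$.

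Only $O(1)$ used vertices lie outside $\overline U$. By (T1) and (T2), every vertex outside $\overline U\cup F$ therefore has at least
\[(1/2-o(1))\nu p-O(1)-20|F|\log n\geq\nu p/3\]
neighbors in $A$. In particular, $A$ is nonempty, so we can place a root. The parent of a leaf lies outside $\overline U\cup F$, so we can place a leaf. The ends of a path also lie outside $\overline U\cup F$, so Lemma~\ref{lem:path} lets us place a path.
\end{proof}

\subsection{Freezing the other people}

\begin{proof}[Proof of the first half of Theorem~\ref{thm:main}]
Put
\[n_1=\frac n{\log^2n},\qquad n_2=\frac n{\log^4n},\qquad\ell=\frac{2n}{\log^5n}.\]
Fix a set $Q$ of $n_1$ positions, a set $P$ of $n_1$ people, and a subset $P'\subseteq P$ of size $n_2$. Expose all pairs of positions meeting $Q$ and all pairs of people meeting $P$. With high probability, the graphs induced on $Q$ and on $P'$ are typical, every vertex has at most $2n_1p$ neighbors in $Q$ or $P$ (as appropriate), and every vertex of $Q$ or $P$ has degree at most $2np$.

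Apply Lemma~\ref{lem:embed} to embed $Y_*$ in $P'$, letting $\Gamma$ consist of the non-edges of $Y_*$ between people whose stages differ by at most $2$. Apply it again to embed $X_*$ in $Q$. This time, let $\Gamma$ consist of the non-edges $zz'$ of $X_*$ such that some possible occupant of $z$ is a friend in $Y$ of some possible occupant of $z'$. This graph has maximum degree $O(n_2p)=o(n_1p/\log n)$, as required.

We identify $X_*$ and $Y_*$ with their images. Suppose that possible occupants of two positions of $X_*$ can be swapped in $\FS(X,Y)$. The second embedding ensures that the two positions are adjacent in $X_*$. The stages of the two people then differ by at most $2$, so the first embedding ensures that they are friends in $Y_*$. Thus no new swaps arise inside the counter.

We now extend $\sigma_*$ to the other positions, declaring the person placed on each of them to be its only possible occupant. A \emph{conflict} is an edge $zz'$ of $X$, not contained in $V(X_*)$, such that a possible occupant of $z$ is a friend of a possible occupant of $z'$. Each position has $O(1)$ possible occupants, and each person is a possible occupant of $O(1)$ positions.

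First fill $Q\setminus V(X_*)$ with the people of $P\setminus V(Y_*)$ so as to minimize the number of conflicts inside $Q$. We use the switching argument of Sauer and Spencer \cite{SS}. Suppose that $z\in Q\setminus V(X_*)$ lies in a conflict. For all but $O((n_1p)^2)=o(n_1)$ positions $z'\in Q\setminus V(X_*)$, transposing the occupants of $z$ and $z'$ leaves neither position in a conflict. This contradicts minimality, so there are no conflicts inside $Q$.

Next, let $\mathcal A$ join a position $z\notin Q$ to a person $v\notin P$ if placing $v$ on $z$ creates no conflict between $z$ and $Q$. Every vertex of $\mathcal A$ has $O(n_1p\cdot np)=o(n)$ non-neighbors on the other side. The graphs $X-Q$ and $Y-P$ have not been exposed. We apply Proposition~\ref{prop:list} to them, with $n-n_1$ and $\varepsilon/2$ in place of $n$ and $\varepsilon$. With high probability, it completes our placement to a configuration $\sigma$ with no conflicts.

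By induction on the number of swaps, nobody outside the counter ever moves in the component of $\sigma$. This component is therefore not all of $\FS(X,Y)$, and it is isomorphic to the component of $\sigma_*$ in $\FS(X_*,Y_*)$. By Lemma~\ref{lem:counter}, its diameter is at least $2^{\ell-1}\geq\exp(n/\log^5n)$.
\end{proof}

\section{Future Work}\label{sec:future}

Let $D(X,Y)$ denote the largest diameter of a component of $\FS(X,Y)$. Above the threshold, we have determined $D(X,Y)$ only up to a constant factor, and our constant is very large.

\begin{question}
Does the diameter of $\FS(X_t,Y_t)$ at $t=t_{\mathrm{iso}}$, divided by $n$, converge in probability? If so, what is the limit?
\end{question}

Below the threshold, our bounds on $\log D(X,Y)$ differ by a power of $\log n$.

\begin{question}
If $p=cp_c$ for a fixed $0<c<1$, is $\log D(X,Y)=\Theta(n)$ with high probability?
\end{question}

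The problem in \cite{ADK} is phrased in terms of the expectation of $D(X,Y)$. Theorem~\ref{thm:main} gives $\E D(X,Y)=\exp(n^{1+o(1)})$ in its first range. In the second range, it does not exclude a large contribution from rare pairs $(X,Y)$. We have also not treated $p=n^{-1+o(1)}$.

\begin{problem}
Estimate $\E D(X,Y)$ for $p\geq(1+\varepsilon)p_c$, and locate the density at which $D(X,Y)$ first becomes superpolynomial with high probability.
\end{problem}

\end{document}
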